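\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\fsart}{\textsc{FS-ART}}
\newcommand{\fsmrt}{\textsc{FS-MRT}}

\begin{document}

\title{Tight Approximation Exponents for Response Times on a Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study offline scheduling of $n$ flows on a switch. Each flow is an edge of a bipartite graph with a demand and a release time, and the flows served in a round must respect the capacities of the ports. Jahanjou, Rajaraman and Stalfa (SPAA 2020) gave an $O(\log n)$-approximation for the average response time of unit flows when all capacities are doubled. They asked whether extra capacity is needed to approximate average or maximum response time well.

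We answer both questions and determine the optimal exponents. For the average response time of unit flows, we present an $O(n^{1/3})$-approximation that uses \emph{no extra capacity}, and prove that a ratio of $n^{1/3-\eps}$ is NP-hard to achieve for every $\eps>0$. For maximum response time the corresponding bounds are $O(n^{1/2})$ and $n^{1/2-\eps}$; the previous hardness factor was $4/3$. With arbitrary demands, both objectives are hard to approximate within $n^{1-\eps}$. In contrast, known rounding techniques achieve \emph{optimal} average response time once each capacity is raised by $2d_{\max}-1$, where $d_{\max}$ is the largest demand. For unit flows, a single extra unit per port thus takes the best ratio from roughly $n^{1/3}$ to $1$.
\end{abstract}

\section{Introduction}

A datacenter network with high bisection bandwidth is often modeled as one large switch, in which congestion arises only at the input and output ports. Flows arrive over time, each between a specified pair of ports, and a central scheduler decides which of them to serve in each round. A client observes the \emph{response time} of its flow, the time from its arrival to its completion.

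Jahanjou, Rajaraman and Stalfa~\cite{JRS} gave approximation algorithms for average and maximum response time in this model. Their algorithms rely on \emph{resource augmentation}: they use more port capacity than the optimum to which they are compared. For $n$ unit flows and any positive integer $c$, their main theorem gives a $(1+O(\log n)/c)$-approximation for average response time with all capacities multiplied by $1+c$. They left open whether a polylogarithmic ratio is possible with the original capacities, and whether maximum response time has any reasonable approximation with those capacities. In this paper, we settle the approximability of both objectives without augmentation, up to a factor $n^{\eps}$.

\subsection{Results}

All of our algorithms are deterministic, run in polynomial time, and allow arbitrary port capacities. The lower bounds hold for every fixed $\eps>0$, and those for unit flows hold even with unit capacities.

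\begin{itemize}
\item For the average response time of unit flows, we give an $O(n^{1/3})$-approximation without augmentation (Theorem~\ref{thm:art-alg}), and show that a ratio of $n^{1/3-\eps}$ is NP-hard to achieve (Theorem~\ref{thm:art-hard}). We also note that capacities $c_p+1$ suffice for ratio $1$, and that $c_p+2d_{\max}-1$ suffice for arbitrary demands (Theorem~\ref{thm:aug}). This improves the ratio, the augmentation and the range of demands in the theorem of~\cite{JRS}. These results appear in Section~\ref{sec:art}.

\item For the maximum response time of unit flows, we show that a ratio of $n^{1/2-\eps}$ is NP-hard to achieve (Theorem~\ref{thm:mrt-hard}), and give an algorithm with additive error $O(\sqrt n)$ and no augmentation (Theorem~\ref{thm:mrt-alg}). These results appear in Section~\ref{sec:mrt}.

\item For arbitrary demands, we show in Section~\ref{sec:general} that both objectives are NP-hard to approximate within $n^{1-\eps}$ (Theorem~\ref{thm:general}). A ratio of $n$ is trivial.
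\end{itemize}

Both algorithms without augmentation round a linear program that assigns flows to blocks of $L$ rounds. Rounding overloads a block by an additive constant. Paying for every overload with extra rounds gives a delay of $O(L+n/L)$, which is the source of the exponent $1/2$. To reach $1/3$ for the average, we show that overloads need not accumulate. If every port is allowed a backlog larger than the total rounding error at the end of a block, then that block can be processed without raising the allowance. The objective value bounds the number of blocks in which the error is too large for this.

The reductions repeat a hard instance many times, so that a negative answer forces idle rounds in every repetition. For average response time there is an obstacle: a schedule can cheaply hold back some flows and use them to fill idle rounds in later repetitions. We prevent this by placing the repetitions on the induced matchings of a Ruzsa--Szemer\'edi graph.

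\subsection{Related Work}

Our rounding steps use established methods. Kir\'aly, Lau and Singh~\cite{KLS} round a fractional matroid basis at no extra cost while exceeding each cardinality upper bound by at most $\Delta-1$, provided that each element occurs in at most $\Delta$ such bounds. The unit-demand case of Theorem~\ref{thm:aug} follows directly from their result with $\Delta=2$, and our proof for general demands adapts their counting argument. Rohwedder and Schnaars~\cite{RS} combine Beck--Fiala rounding~\cite{BF} of a block assignment with edge coloring to approximate co-flow completion times. Cherniavskii et al.~\cite{Cher} reduce the overload in that scheme from two to one. Theorem~\ref{thm:mrt-alg} is a short application of the same scheme. The main new arguments of this paper are those for Theorems~\ref{thm:art-alg}, \ref{thm:art-hard} and~\ref{thm:mrt-hard}.

\subsubsection*{Average response time}
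Dinitz and Moseley~\cite{DM} give an online algorithm that is $O(1/\eps^2)$-competitive with speed $2+\eps$. For unit flows on a switch, this yields a constant ratio with tripled capacities. Without augmentation, no online algorithm has a bounded competitive ratio~\cite{DM,JRS}. Offline, the problem is NP-hard (see~\cite{JRS}), and we know of no earlier superconstant hardness of approximation. As in the online lower bound, which~\cite{JRS} credits to Kulkarni, our instances end with a long stream of flows that makes any backlog expensive. Rosenblum et al.~\cite{RCGT} show that a fractional switch schedule can be tracked without speedup, with a backlog that depends only on the number of ports. Lemma~\ref{lem:split} is in the same spirit, but it depends on the rounding error instead of the size of the switch.

\subsubsection*{Maximum response time}
It is shown in~\cite{JRS} that a ratio below $4/3$ is NP-hard to achieve, and that the optimal value can be matched with $2d_{\max}-1$ extra capacity. Pa, Rajaraman and Stalfa~\cite{PRS} give online algorithms with augmentation. They also show that the lower bound obtained from interval loads can be off by a factor $\Omega(\sqrt n)$, and that without augmentation the deterministic competitive ratio is at least linear in the number of ports. The latter construction builds up backlog in small increments, as ours does. Neither bound restricts general offline algorithms.

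\section{Problem Definitions and Notation}
\label{sec:defs}

We use the model of~\cite{JRS}. A switch has input ports and output ports, and port $p$ has a positive integer \emph{capacity} $c_p$. There is a set $F$ of $n$ flows. A flow $e=pq$ joins an input port $p$ to an output port $q$, and has a positive integer \emph{demand} $d_e\le\min\{c_p,c_q\}$ and an integer \emph{release time} $r_e\ge0$. Parallel flows are allowed. A \emph{unit flow} has demand $1$.

A \emph{schedule} assigns each flow $e$ to one round $t_e\ge r_e$ so that, in every round, the total demand at each port $p$ is at most $c_p$. The \emph{response time} of $e$ is $\rho_e=t_e+1-r_e$. Problem \fsart\ asks to minimize $\frac1n\sum_e\rho_e$, and \fsmrt\ asks to minimize $\max_e\rho_e$. We also use the following notation.

\begin{center}
\begin{tabular}{|ccl|ccl|}
\hline
$F_p$ &:& flows at port $p$ & $\OPT$ &:& minimum of $\sum_e\rho_e$\\
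$\deg_A(p)$ &:& $|A\cap F_p|$, for $A\subseteq F$ & $f(X)$ &:& $\sum_{p\in X}f(p)$\\
$d_{\max}$ &:& $\max_e d_e$ & $[k]$ &:& $\{1,\dots,k\}$\\
\hline
\end{tabular}
\end{center}

If $\rho_e>n$, then one of the rounds $r_e,\dots,r_e+n-1$ is empty and $e$ can be moved there. We may therefore assume that $\rho_e\le n$ for all $e$. This gives an $n$-approximation for both problems, and shows that $n\le\OPT\le n^2$.

A flow $e$ is \emph{pending at time $t$} if $r_e<t\le t_e$. Thus $\rho_e-1$ is the number of times at which $e$ is pending. A port is \emph{idle} in a round if it serves no flow. The following identity is immediate.

\begin{lemma}\label{lem:idle}
Suppose that $c_p=1$ and exactly $t$ flows are released at $p$ before round $t$. Then the number of flows pending at $p$ at time $t$ equals the number of rounds before $t$ in which $p$ is idle.
\end{lemma}

We also need K\H{o}nig's edge-coloring theorem (see~\cite{Sch}) in the following form. It follows from the usual form by splitting each port $p$ into at most $c_p$ vertices of degree at most $L$.

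\begin{lemma}\label{lem:konig}
Let $A$ be a set of unit flows with $\deg_A(p)\le Lc_p$ for all $p$. Then $A$ can be scheduled, in polynomial time, in any $L$ rounds by which all of its flows have been released.
\end{lemma}

\section{Average Response Time}
\label{sec:art}

Section~\ref{sec:lp} presents a linear program and two ways to round it. Section~\ref{sec:valid} turns the second rounding into an $O(n^{1/3})$-approximation that respects the original capacities. Section~\ref{sec:art-hard} shows that this exponent is optimal.

\subsection{A linear program and its rounding}
\label{sec:lp}

We assign flows to \emph{blocks} of $L$ consecutive rounds. Each flow $e$ has a finite set $J_e$ of admissible blocks, and a cost $w_{ej}$ for each $j\in J_e$. Variables $x_{ej}$ with $j\notin J_e$ are taken to be zero.
\begin{align}
\text{Minimize}\quad &\sum_{e}\sum_{j\in J_e} w_{ej}x_{ej} &&\text{subject to}\label{lp:obj}\\
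&\sum_{j\in J_e}x_{ej}=1 &&\forall e\label{lp:flow}\\
&\sum_{e\in F_p}d_ex_{ej}\le Lc_p &&\forall p,j\label{lp:cap}\\
&x_{ej}\ge0&&\forall e,j.\label{lp:pos}
\end{align}

\subsubsection*{Rounding with extra capacity}

For unit flows, the next lemma is a special case of a theorem in~\cite{KLS}.

\begin{lemma}\label{lem:round}
If \eqref{lp:obj}--\eqref{lp:pos} is feasible, then in polynomial time we can assign each flow to an admissible block so that the cost is at most the optimum of the program, and the demand at each port $p$ in each block is at most $Lc_p+2d_{\max}-1$.
\end{lemma}

\begin{proof}
We repeat the following step. Find an optimal vertex $x$ of the current program and permanently fix all variables that equal $0$ or $1$. Let $V$ be the set of remaining variables, and stop if $V$ is empty. For a capacity constraint $(p,j)$, let $s(p,j)$ be the sum of $1-x_{ej}$ over its variables in $V$. Delete a remaining capacity constraint with $s(p,j)<2$.

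The cost never increases. After $(p,j)$ is deleted, its load can grow by at most $d_{\max}s(p,j)<2d_{\max}$. The final load is an integer, so it obeys the stated bound.

It remains to show that a constraint can be deleted whenever $V\ne\emptyset$. Suppose not. Let $\mathcal C$ be the set of remaining capacity constraints and $F'$ the set of flows with a variable in $V$. Each variable lies in at most two constraints of $\mathcal C$, so
\[
|V|=\sum_{V}x_{ej}+\sum_V(1-x_{ej})\ \ge\ |F'|+\frac12\sum_{(p,j)\in\mathcal C}s(p,j)\ \ge\ |F'|+|\mathcal C|.
\]
Since $x$ is a vertex, the rows belonging to $F'$ and $\mathcal C$, restricted to $V$, have rank $|V|$. Hence these rows are independent and equality holds above. In particular, both capacity constraints of every variable in $V$ belong to $\mathcal C$. But then the rows of the input ports and the rows of the output ports have the same sum, a contradiction.
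\end{proof}

\begin{theorem}\label{thm:aug}
There is a polynomial-time algorithm that computes a schedule with total response time at most $\OPT$, using capacity $c_p+2d_{\max}-1$ at each port $p$. For unit flows this capacity is $c_p+1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:round} with $L=1$, $J_e=\{r_e,\dots,r_e+n-1\}$ and $w_{ej}=j+1-r_e$.
\end{proof}

\subsubsection*{Rounding with small total error}

For the rest of Section~\ref{sec:art}, all flows are unit flows. Given an offset $o\in\{0,\dots,L-1\}$, we place round $t$ in block $\lfloor(t+o)/L\rfloor$, and write $i(e)$ for the block containing $r_e$. To avoid augmentation, we need to control the rounding error summed over all ports and blocks. In the next lemma, $\eta_j(p)$ measures how far the rounded assignment is ahead of the fractional one at port $p$ after block $j$.

\begin{lemma}\label{lem:pseudo}
For any $L\in[n]$, we can compute in polynomial time an offset, a number $Z\le\OPT/L$, an assignment of each flow $e$ to a block $j(e)\ge i(e)$, and integer vectors $\eta_j$ indexed by the ports, with the following properties. Here $A_j=\{e:j(e)=j\}$ and $\eta_{-1}=0$.
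\begin{enumerate}
\item $\sum_e(j(e)-i(e))\le Z$.
\item $\deg_{A_j}(p)\le Lc_p+4$ for all $p,j$.
\item $\eta_j(p)-\eta_{j-1}(p)\ge\max\{-4,\ \deg_{A_j}(p)-Lc_p\}$ for all $p,j$.
\item $\sum_j\|\eta_j\|_1\le4Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $J_e=\{i(e),\dots,i(e)+n-1\}$ and $w_{ej}=j-i(e)$. An optimal schedule gives a feasible solution of \eqref{lp:obj}--\eqref{lp:pos} for every offset. The mean of $\lfloor(t+o)/L\rfloor$ over the offsets is $t/L$, so the mean cost of these solutions is $\sum_e(t_e-r_e)/L\le\OPT/L$. Choose the offset whose program has the smallest optimum $Z$, and let $x$ be an optimal solution.

We round $x$ by the method of Beck and Fiala~\cite{BF}. Start with $y=x$, and let $V$ denote the current set of fractional variables. Consider the left sides of~\eqref{lp:flow} that contain a variable of $V$, and the left sides of~\eqref{lp:cap} that contain at least five. Each of the former contains at least two, so there are at most $|V|/2+2|V|/5<|V|$ of these linear forms. Some nonzero vector supported on $V$ therefore preserves all of them. Move $y$ along this vector or its negative, whichever does not increase the cost, until another variable reaches $0$ or $1$. Repeat until $y$ is integral, and let $y$ define $j(e)$. Property~1 holds. The load of a pair $(p,j)$ changes only when at most four of its variables are still fractional. Hence
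\begin{equation}\label{eq:err}
\Big|\deg_{A_j}(p)-\sum_{e\in F_p}x_{ej}\Big|\le4,
\end{equation}
which gives property~2.

Define the backlogs of the two solutions by
\[
u_j(p)=\sum_{e\in F_p:\,i(e)\le j}\ \sum_{h>j}x_{eh},\qquad
v_j(p)=\sum_{e\in F_p:\,i(e)\le j}\ \sum_{h>j}y_{eh},
\]
and set $\eta_j(p)=\lfloor u_j(p)-v_j(p)\rfloor=\lfloor u_j(p)\rfloor-v_j(p)$. Then $|\eta_j(p)|\le u_j(p)+v_j(p)$. Since $\sum_{j,p}u_j(p)=2Z$ and $\sum_{j,p}v_j(p)\le2Z$, property~4 follows. Finally, from block $j-1$ to block $j$ the difference $u_j(p)-v_j(p)$ changes by $\deg_{A_j}(p)-\sum_{e\in F_p}x_{ej}$. By~\eqref{eq:err} and~\eqref{lp:cap}, this is at least the integer $\max\{-4,\deg_{A_j}(p)-Lc_p\}$. Taking floors gives property~3.
\end{proof}

\subsection{Getting a schedule with the original capacities}
\label{sec:valid}

The sets $A_j$ may overload their blocks, so we defer some flows to later blocks. The aim is to keep the number of deferred flows at each port $p$ within $O(\sqrt Z+1)\,c_p$ at all times.

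\begin{theorem}\label{thm:art-alg}
For unit flows and arbitrary capacities, there is a polynomial-time algorithm that computes a schedule, without augmentation, of total response time at most $\OPT+O(n\cdot\OPT^{1/3})$. In particular, it is an $O(n^{1/3})$-approximation for \fsart.
\end{theorem}

The key step splits a graph into a part to be served and a part to be deferred. It moves a small error in the degree bounds entirely into the deferred part.

\begin{lemma}\label{lem:split}
Let $L,K\ge0$ be integers and let $\eta$ be an integer vector on the ports with $\|\eta\|_1\le K$. Suppose that a set $G$ of flows satisfies $\deg_G(p)\le(L+K)c_p+\eta(p)$ for all $p$. Then in polynomial time we can partition $G$ into $S$ and $E$ such that, for all $p$,
\[
\deg_S(p)\le Lc_p\qquad\text{and}\qquad\deg_E(p)\le Kc_p+\eta(p).
\]
\end{lemma}

\begin{proof}
Let $f(p)=Lc_p$ and $g(p)=\deg_G(p)-Kc_p-\eta(p)$, so that $g\le f$. We need $S\subseteq G$ with $g\le\deg_S\le f$. By the bipartite case of the $(g,f)$-factor theorem, a consequence of Hoffman's circulation theorem (see~\cite{Sch}), such an $S$ exists if
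\[
g(X)\le f(Y)+\deg_G(X)-e(X,Y)
\]
for all sets $X,Y$ of ports on opposite sides of the switch. Here $e(X,Y)$ counts the flows of $G$ between $X$ and $Y$. When $S$ exists, it can be found by a maximum flow computation. In our case the condition reads
\[
e(X,Y)\le Kc(X)+Lc(Y)+\eta(X).
\]
If $c(X)\le c(Y)$, this follows from $e(X,Y)\le\deg_G(X)\le(L+K)c(X)+\eta(X)$. Otherwise $c(Y)\le c(X)-1$, and
\[
e(X,Y)\le\deg_G(Y)\le(L+K)c(Y)+\eta(Y)\le Kc(X)+Lc(Y)+\eta(Y)-K.
\]
Since $X$ and $Y$ are disjoint, $\eta(Y)-\eta(X)\le\|\eta\|_1\le K$, and the condition holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:art-alg}]
Fix $L\in[n]$, apply Lemma~\ref{lem:pseudo}, and let $W=\lceil\sqrt Z\,\rceil$. Call block $j$ \emph{heavy} if $\|\eta_j\|_1>W$, and \emph{light} otherwise. By property~4, at most $4W$ blocks are heavy. Set
\[
K_j=W+8\cdot|\{h\le j: h\text{ is heavy}\}|\ \le\ 33W.
\]
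Starting with $E_{-1}=\emptyset$, we partition $E_{j-1}\cup A_j$ into a served set $S_j$ and a deferred set $E_j$, for $j=0,1,\dots$, so that for all $p$
\begin{equation}\label{eq:inv}
\deg_{S_j}(p)\le Lc_p,\qquad \deg_{E_j}(p)\le K_jc_p+\min\{\eta_j(p),W\}.
\end{equation}

Suppose first that block $j$ is light. Then $K_j=K_{j-1}$, and by induction and property~3,
\[
\deg_{E_{j-1}\cup A_j}(p)\le K_jc_p+\eta_{j-1}(p)+\deg_{A_j}(p)\le(L+K_j)c_p+\eta_j(p).
\]
As $\|\eta_j\|_1\le W\le K_j$, Lemma~\ref{lem:split} gives a partition satisfying~\eqref{eq:inv}.

Suppose next that block $j$ is heavy. By property~2, we can apply Lemma~\ref{lem:split} to $A_j$ alone, with $K=4$ and $\eta=0$. We serve the first part, and defer the second part together with all of $E_{j-1}$. The deferred degree of $p$ grows by at most $4c_p$. By property~3, the term $\min\{\eta_j(p),W\}$ drops by at most $4\le4c_p$. Since $K_j=K_{j-1}+8$, we again have~\eqref{eq:inv}.

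In either case, we then move flows from $E_j$ to $S_j$ for as long as this keeps $\deg_{S_j}(p)\le Lc_p$ at all ports. This preserves~\eqref{eq:inv}. Afterwards, every flow of $E_j$ has an end in the set $P_j=\{p:\deg_{S_j}(p)=Lc_p\}$. By~\eqref{eq:inv} we have $\deg_{E_j}(p)\le34Wc_p$, and so
\[
|E_j|\le\sum_{p\in P_j}34Wc_p=\frac{34W}{L}\sum_{p\in P_j}\deg_{S_j}(p)\le\frac{68W}{L}|S_j|.
\]
Moreover, $S_j$ is nonempty whenever $E_{j-1}\cup A_j$ is nonempty. Hence every flow is served, at most $n$ blocks require any computation, and $\sum_j|E_j|\le68Wn/L$.

We schedule $S_j$ in the rounds of block $j+1$ using Lemma~\ref{lem:konig}. A flow $e\in S_j$ has response time at most $(j-i(e)+2)L$, and it has been deferred $j-j(e)$ times. By property~1,
\[
\sum_e\rho_e\le LZ+L\sum_j|E_j|+2Ln\le\OPT+68n\big(\sqrt{\OPT/L}+1\big)+2Ln.
\]
We try every $L\in[n]$ and return the best schedule. The choice $L=\lceil\OPT^{1/3}\rceil$ gives the claimed bound. The approximation ratio follows from $\OPT\ge n$.
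\end{proof}

\subsection{Average response time hardness}
\label{sec:art-hard}

\begin{theorem}\label{thm:art-hard}
For every fixed $\eps\in(0,1/3)$, it is NP-hard to approximate \fsart\ within a factor $n^{1/3-\eps}$, even with unit demands and unit capacities.
\end{theorem}

We reduce from the following problem, which Colbourn~\cite{Col} proved to be NP-complete.

\begin{definition}[Latin square completion]
We are given an $N\times N$ array in which some cells hold symbols from $[N]$, with no symbol repeated in a row or column. Decide whether all empty cells can be filled from $[N]$ without creating such a repetition.
\end{definition}

Let $G\subseteq[N]\times[N]$ be the set of empty cells, viewed as a bipartite graph on the rows and columns, and assume $g=|G|\ge1$. Let $X_s$ and $Y_s$ be the sets of rows and of columns that lack symbol $s$. They have the same size $k_s\le N$, and $\sum_sk_s=g$. The degree of a row in $G$ is the number of sets $X_s$ that contain it, and likewise for columns. A completion is the same as a family of disjoint sets $G_1,\dots,G_N\subseteq G$ in which $G_s$ is a perfect matching between $X_s$ and $Y_s$. Such a family necessarily partitions $G$.

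We also use the graphs of Ruzsa and Szemer\'edi~\cite{RSz}. Let $R$ be a parameter. Behrend's construction~\cite{Beh} gives, in time polynomial in $R$, a set $H\subseteq[R]$ of size $D\ge R\cdot2^{-O(\sqrt{\log R})}$ with no nontrivial three-term arithmetic progression. Let $U$ and $V$ be disjoint copies of $[2R]$ and $[3R]$, and let
\[
M_i=\{(i+h,\,i+2h):h\in H\}\subseteq U\times V\qquad(i\in[R]).
\]
These are edge-disjoint matchings of size $D$. Each $M_i$ is \emph{induced}: no other edge of their union joins two vertices covered by $M_i$. Indeed, $(i+h,i+2h')=(i'+h'',i'+2h'')$ implies $h+h''=2h'$, so $h=h'=h''$ and $i=i'$.

\paragraph{Construction.}
We create a \emph{row node} $(u,a)$ for all $u\in U$ and $a\in[N]$, a \emph{column node} $(v,b)$ for all $v\in V$ and $b\in[N]$, and \emph{hubs} $z_1,\dots,z_R$. We say that $(u,a)$ lies \emph{over} $u$, and $(v,b)$ over $v$. There are $m=5RN+R\le6RN$ nodes. Each node has one input port and one output port, both of capacity $1$. A flow $w\to w'$ uses the input port of $w$ and the output port of $w'$. The flow $w\to w$ is a \emph{loop}.

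Let $T=RDg$. We divide the rounds $0,\dots,T-1$ into $R$ \emph{phases} of length $Dg$. Each phase is divided into \emph{stages} $s=1,\dots,N$, where stage $s$ has length $Dk_s$. Stage $s$ of phase $i$ is divided into $D$ \emph{slots} of length $k_s$, one slot $(i,s,uv)$ for each $uv\in M_i$. We release the following unit flows.
\begin{enumerate}
\item In the first round of phase $i$, for each $uv\in M_i$ and $(a,b)\in G$, we release $(u,a)\to(v,b)$. These are the \emph{cell flows} of $uv$.
\item In the $j$-th round of slot $(i,s,uv)$, let $a$ and $b$ be the $j$-th elements of $X_s$ and $Y_s$. We release the two \emph{hub flows} $z_i\to(u,a)$ and $(v,b)\to z_i$, and a loop at every node other than $z_i$, $(u,a)$ and $(v,b)$.
\item In each of the rounds $T,\dots,2T-1$, we release a loop at every node.
\end{enumerate}
Each port of a hub receives one flow per round. At a row or column node, one port carries only loops and hub flows, and it also receives one flow per round. The other port carries only loops and cell flows, and in each phase its cell flows exactly make up for the omitted loops. Thus every port receives $Dg$ flows per phase, and
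\begin{equation}\label{eq:size}
n=2Tm\le12R^3N^3.
\end{equation}

\begin{lemma}\label{lem:yes}
If the array can be completed, then some schedule has average response time at most $3N$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_N$ be a completion. Give to slot $(i,s,uv)$ the loops and hub flows released in it, together with the cell flows of $uv$ that correspond to $G_s$. These flows have degree exactly $k_s$ at every port. By Lemma~\ref{lem:konig}, we can schedule them in the rounds of the slot shifted later by $N$, since all of them are released by then. We also delay the loops of step~3 by $N$ rounds.

The $T$ cell flows have response time at most $Dg+N$, and all other flows have response time at most $2N$. As $Dg\le RN^2\le Nm$, the total is at most $2Nn+TNm\le3Nn$.
\end{proof}

\begin{lemma}\label{lem:no}
If the array cannot be completed, then every schedule has average response time at least $D/(72N^2)$.
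\end{lemma}

\begin{proof}
Fix a schedule, and let $I$ be the number of pairs $(p,t)$ with $t<T$ such that port $p$ is idle in round $t$. For $T\le t<2T$, Lemma~\ref{lem:idle} applies to every port, so at least $I/2$ flows are pending at time $t$. The average response time is therefore at least $IT/(2n)=I/(4m)$. Since $m\le6RN$, it suffices to prove that $I\ge RD/(3N)$.

Call a hub flow \emph{late} if it is not scheduled within the stage of its release, and let $\lambda$ be the number of late flows. A late flow is pending at a port of its hub when its stage ends. By Lemma~\ref{lem:idle}, the number of flows pending at that port is then at most the number of its idle rounds before $T$. Each hub receives hub flows in at most $N$ stages, so
\[
\lambda\le NI.
\]
For a row or column node $w$ and a round $t<T$, call $(w,t)$ \emph{irregular} if in round $t$ some port of $w$ is idle or serves a late flow. There are at most $I+\lambda$ irregular pairs.

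We claim that, for every $i$ and every $uv\in M_i$, at least one of the following holds.
\begin{enumerate}
\item[(a)] A hub flow released in a slot of $uv$ is late.
\item[(b)] Some pair $(w,t)$, with $w$ over $u$ or $v$ and $t$ in phase $i$, is irregular.
\item[(c)] During phase $i$, a node over $u$ or $v$ serves a cell flow of an edge other than $uv$.
\end{enumerate}
Suppose that none of them holds, and consider stage $s$ of phase $i$. Since (a) and (b) fail, node $(u,a)$ serves exactly one hub flow in this stage if $a\in X_s$, and none otherwise. Both of its ports are busy in every round, and a loop occupies both. So it serves a cell flow in precisely those rounds in which it serves a hub flow. The same holds for $(v,b)$ and $Y_s$. Since (c) fails, all these cell flows belong to $uv$. Their cells therefore form a perfect matching $G_s\subseteq G$ between $X_s$ and $Y_s$. Each cell flow is scheduled only once, so $G_1,\dots,G_N$ are disjoint. They form a completion, which is a contradiction.

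We now count the $RD$ edges. At most $\lambda$ of them satisfy (a). We charge an edge that satisfies (b) to its irregular pair. Suppose that $uv\in M_i$ satisfies (c) through a cell flow served in round $t$, and let $w$ be the end of that flow that lies over neither $u$ nor $v$. Because $M_i$ is induced, $w$ lies over a vertex that $M_i$ does not cover. Thus no hub flow is released at $w$ in phase $i$. In round $t$, one port of $w$ serves the cell flow, so the other port cannot serve a loop. It is idle or serves a late hub flow. Hence $(w,t)$ is irregular, and we charge $uv$ to it.

An irregular pair $(w,t)$ with $t$ in phase $i$ is charged at most once. If $w$ lies over a vertex covered by $M_i$, only the covering edge can be charged to it. Otherwise, $w$ serves at most one cell flow in round $t$, and the other end of that flow determines the edge of $M_i$. We conclude that $RD\le\lambda+(I+\lambda)\le3NI$.
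\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:art-hard}]
Take $R=N^C$ for a constant integer $C\ge2/\eps$, so that the construction takes polynomial time. The bounds in Lemmas~\ref{lem:yes} and~\ref{lem:no} differ by a factor $D/(216N^3)=N^{C-3-o(1)}$. By~\eqref{eq:size}, $n^{1/3-\eps}=O(N^{(C+1)(1-3\eps)})=O(N^{C-5})$. For large $N$, an $n^{1/3-\eps}$-approximation would therefore decide whether the array can be completed.
\end{proof}

\section{Maximum Response Time}
\label{sec:mrt}

In this section all flows are unit flows. Section~\ref{sec:mrt-hard} proves the lower bound for \fsmrt, and Section~\ref{sec:mrt-alg} gives an algorithm with the same exponent.

\subsection{Maximum response time hardness}
\label{sec:mrt-hard}

\begin{theorem}\label{thm:mrt-hard}
For every fixed $\eps\in(0,1/2)$, it is NP-hard to distinguish instances of \fsmrt\ with optimum at most $4$ from instances with optimum greater than $4n^{1/2-\eps}$, even with unit demands and unit capacities.
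\end{theorem}

We reduce from 3SAT, with three distinct variables in each clause. Let $N$ be the total number of variables and clauses. The idea is to store an integer as the backlog of a port, and to test linear inequalities between these integers.

We create a \emph{register} for each literal, and three further registers $z_1,z_2,z_3$. Let $m\le2N+3$ be the number of registers. Consider the following system in integer unknowns $\beta(p)$, one for each register $p$:
\begin{align}
&\beta(z_1)\le\beta(z_2),\quad\beta(z_2)\le\beta(z_3),\quad\beta(z_3)\le\beta(z_1),\label{eq:ref}\\
&\beta(\{x,\bar x\})-1\le\beta(\{z_1,z_2\})&&\text{for each variable }x,\label{eq:var}\\
&\beta(\{z_1,z_2,z_3\})+1\le\beta(\{\ell_1,\ell_2,\ell_3\})&&\text{for each clause }\ell_1\vee\ell_2\vee\ell_3.\label{eq:cl}
\end{align}
A satisfying assignment gives a solution with $\beta=1$ on the true literals and $\beta=0$ elsewhere. Conversely, in any integer solution the literals $\ell$ with $\beta(\ell)>\beta(z_1)$ meet every clause and contain no complementary pair, so the formula is satisfiable. Every inequality has the form $\beta(X)+\gamma\le\beta(Y)$, with $|X|=|Y|\le3$ and $\gamma\in\{-1,0,1\}$.

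\paragraph{Construction.}
The registers are input ports, and all capacities are $1$. A \emph{private} port is a new port used by just one flow. Let $\Lambda$ be a positive multiple of $6$. A \emph{test} of the inequality $\beta(X)+\gamma\le\beta(Y)$ occupies a window $[a,a+2\Lambda+1)$ of rounds. It uses a set $Q=\{q_1,\dots,q_k\}$ of new output ports, where $k=|X|$, and releases the following flows.
\begin{enumerate}
\item The \emph{first stream} spans the rounds $[a,a+\Lambda)$. In every $k$-th of these rounds, starting with the first, it releases a \emph{batch} consisting of one flow for each pair in $X\times Q$.
\item In round $a+\Lambda$, we release $1+\gamma$ flows to $q_1$ and one flow to every other port of $Q$, all from private input ports. These are the $k+\gamma$ \emph{middle flows}.
\item The \emph{second stream} spans the rounds $[a+\Lambda+1,a+2\Lambda+1)$, and releases batches $Y\times Q$ in the same manner.
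\item For each register $p$ and each round of the window that is not spanned by a stream using $p$, we release a \emph{filler} from $p$ to a private output port.
\end{enumerate}
A \emph{repetition} tests all the inequalities \eqref{eq:ref}--\eqref{eq:cl} in consecutive windows. The instance consists of $m\Lambda+1$ consecutive repetitions, starting in round $0$. It has $n=O(N^3\Lambda^2)$ flows.

\begin{proof}[Proof of Theorem~\ref{thm:mrt-hard}]
Suppose that the formula is satisfiable, and let $\beta$ be the $0/1$ solution above. We schedule each filler of register $p$ exactly $\beta(p)$ rounds after its release. For a test, let $\alpha(q_j)=1$ if $j\le\beta(X)$, and $\alpha(q_j)=0$ otherwise. Define $\alpha'$ from $\beta(Y)$ in the same way.

Consider a batch $X\times Q$ released in round $t$. It has a perfect matching in which every flow $pq$ satisfies $\beta(p)=\alpha(q)$. Schedule each such flow in round $t+k\beta(p)$. The rest of the batch is $(k-1)$-regular, and we schedule it in the rounds $t+1,\dots,t+k-1$. The batch then occupies each of its ports during the interval $[t,t+k)$, shifted later by the value of $\beta$ or $\alpha$ at that port. We treat the second stream in the same way, using $\alpha'$.

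A register always has the same shift, so there is no conflict at a register. Between the two streams, port $q$ has $1+\alpha'(q)-\alpha(q)$ free rounds, all in $\{a+\Lambda,a+\Lambda+1\}$. For \eqref{eq:ref} this number is $1$. For \eqref{eq:var} the numbers are $(0,1)$, and for \eqref{eq:cl} they are at least $(2,1,1)$. In each case the middle flows fit. All response times are at most $4$.

Conversely, suppose that some schedule has maximum response time at most $\Lambda$. A flow that is pending at time $t$ was released after round $t-\Lambda$, and it is scheduled before round $t+\Lambda$. In particular, at most $\Lambda$ flows are ever pending at one port. At the end of each window, the number of flows released at a register equals the number of elapsed rounds. By Lemma~\ref{lem:idle}, each register is thus idle in at most $\Lambda$ rounds over all the repetitions. So there is a repetition in which no register is ever idle. Let $\beta(p)$ be the number of idle rounds of $p$ before this repetition.

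Consider any test in this repetition, and let $J=[a+\Lambda,a+2\Lambda+1)$. We count the flows served at $Q$ during $J$. By Lemma~\ref{lem:idle}, exactly $\beta(X)$ flows are pending at $X$ at time $a+\Lambda$. They were released after round $a$, so they belong to the first stream, and they are served during $J$. All $k+\gamma$ middle flows are served during $J$. At the end of $J$, exactly $\beta(Y)$ flows are pending at $Y$, so at least $k\Lambda-\beta(Y)$ flows of the second stream are served during $J$. Hence
\[
\beta(X)+(k+\gamma)+(k\Lambda-\beta(Y))\le k|J|=k(\Lambda+1),
\]
that is, $\beta(X)+\gamma\le\beta(Y)$. Thus $\beta$ solves the system, and the formula is satisfiable.

Finally, take $\Lambda=6N^C$ for a constant integer $C\ge1/\eps$. Then $n^{1/2-\eps}=O(N^{3/2}\Lambda^{1-2\eps})=o(\Lambda)$, which completes the proof.
\end{proof}

\subsection{Maximum response time approximation}
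\label{sec:mrt-alg}

\begin{theorem}\label{thm:mrt-alg}
For unit flows and arbitrary capacities, there is a polynomial-time algorithm that computes a schedule, without augmentation, of maximum response time at most $\rho^*+3\lceil\sqrt n\,\rceil$, where $\rho^*$ is the optimum.
\end{theorem}

\begin{proof}
Let $L=\lceil\sqrt n\,\rceil$, and let block $j$ consist of the rounds $[jL,(j+1)L)$. For $\rho\in[n]$, let $J_e$ be the set of blocks that meet $[r_e,r_e+\rho)$, and set all costs to zero. Take the least $\rho$ for which \eqref{lp:flow}--\eqref{lp:pos} is feasible, so that $\rho\le\rho^*$. Lemma~\ref{lem:round} assigns to each block $j$ a set $A_j$ with $\deg_{A_j}(p)\le Lc_p+1$.

Call block $j$ \emph{overloaded} if $\deg_{A_j}(p)>Lc_p$ for some $p$. Such a block has more than $L$ flows, so at most $n/L\le L$ blocks are overloaded. By Lemma~\ref{lem:konig}, $A_j$ fits in $L+1$ rounds if $j$ is overloaded, and in $L$ rounds otherwise. Let $h_j$ be the number of overloaded blocks before $j$, and schedule $A_j$ in the rounds $[(j+1)L+h_j,\ (j+2)L+h_{j+1})$. These intervals are disjoint. For $e\in A_j$ we have $r_e<(j+1)L$ and $jL<r_e+\rho$. So $e$ is released in time, and $\rho_e\le\rho+3L$.
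\end{proof}

\section{General Demands}
\label{sec:general}

Theorems~\ref{thm:art-alg} and~\ref{thm:mrt-alg} assume unit flows. We now show that this assumption cannot be dropped.

\begin{theorem}\label{thm:general}
With arbitrary demands, both \fsart\ and \fsmrt\ are NP-hard to approximate within a factor $n^{1-\eps}$, for every fixed $\eps\in(0,1)$.
\end{theorem}

\begin{proof}
Given $N$ three-element sets, it is NP-complete to decide whether their elements can be colored with two colors so that no set is monochromatic~\cite{Lov}. We define ports and a \emph{batch} of at most $13N$ flows as follows.
\begin{enumerate}
\item An element $x$ that lies in $k_x\ge1$ sets has an input port $x$ and an \emph{auxiliary} output port, both of capacity $k_x$. They are joined by a flow of demand $k_x$.
\item A set $B$ has an output port $B$ of capacity $2$ and an \emph{auxiliary} input port of capacity $1$. They are joined by a unit flow.
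\item For each $x\in B$, there are an input port $p_{xB}$ and an output port $q_{xB}$, both of capacity $1$, and unit flows $xq_{xB}$, $p_{xB}q_{xB}$ and $p_{xB}B$.
\end{enumerate}
Call the non-auxiliary ports \emph{main} ports. A batch has total demand $2c_p$ at each main port $p$. We release a copy of the batch, on the same ports, in each of the rounds $0,2,\dots,2R-2$. Thus $n\le13NR$.

Suppose that a valid coloring exists. We schedule each batch in two rounds, which we identify with the two colors. The flows $xq_{xB}$ and $p_{xB}B$ use the color of $x$. The flows $p_{xB}q_{xB}$ and the flow of step~1 use the other color. The flow of step~2 uses the minority color of $B$. All response times are at most $2$.

Now suppose that some round of some schedule saturates all main ports. Since $q_{xB}$ has capacity $1$, port $x$ serves either one copy of each flow $xq_{xB}$ or none of them. Color $x$ red in the first case and blue in the second. As $q_{xB}$ and $p_{xB}$ are saturated, one copy of $p_{xB}B$ is served if $x$ is red, and none otherwise. Port $B$ is saturated and receives at most one unit from its auxiliary port, so $B$ has one or two red elements. Hence the coloring is valid.

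If there is no valid coloring, then every round leaves a unit of capacity unused at some main port. For $t\le2R$, the demand released at a main port $p$ before round $t$ is at least $tc_p$. So the demand pending at time $t$, summed over the main ports, is at least $t$. One flow contributes at most $2N$ to this sum. The total response time is therefore at least $\sum_{t=1}^{2R}t/(2N)\ge R^2/N$, and both the average and the maximum are at least $R/(13N^2)$. Taking $R=N^C$ for a constant integer $C\ge4/\eps$ gives a gap larger than $n^{1-\eps}$ for large $N$.
\end{proof}

\section{Open Problems}

We have determined the approximation exponents of average and maximum response time without augmentation. Several finer questions remain.

\medskip
\noindent\textbf{Lower-order factors.} Our upper and lower bounds differ by a factor $n^{\eps}$. For average response time, part of this loss comes from the density of the Ruzsa--Szemer\'edi graphs. Is there an $o(n^{1/3})$-approximation for unit flows?

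\medskip
\noindent\textbf{Less augmentation for general demands.} By Theorems~\ref{thm:aug} and~\ref{thm:art-hard}, one extra unit of capacity is the right amount for unit flows. For general demands, we do not know whether $d_{\max}$ extra capacity suffices for a constant ratio.

\medskip
\noindent\textbf{Other objectives.} Lemma~\ref{lem:round} allows arbitrary costs, so Theorem~\ref{thm:aug} extends to weighted response time and to $\ell_k$ norms. Without augmentation, the exponent for unit flows is $1/3$ for $\ell_1$ and $1/2$ for $\ell_\infty$. What is it for the norms in between?

\begin{thebibliography}{99}

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3(1):1--8, 1981.

\bibitem{Beh} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proceedings of the National Academy of Sciences}, 32(12):331--332, 1946.

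\bibitem{Cher} M.~Cherniavskii, A.~Fedorovich, M.~Koshelev, A.~Kupavskii, S.~Moiseev, F.~Ozhegov, and A.~Shekhovtsov. Improved approximations for coflow scheduling via iterated rounding and stable matchings. arXiv:2610.16068, 2026.

\bibitem{Col} C.~J. Colbourn. The complexity of completing partial Latin squares. \emph{Discrete Applied Mathematics}, 8(1):25--30, 1984.

\bibitem{DM} M.~Dinitz and B.~Moseley. Scheduling for weighted flow and completion times in reconfigurable networks. In \emph{INFOCOM}, 2020. arXiv:2001.07784.

\bibitem{JRS} H.~Jahanjou, R.~Rajaraman, and D.~Stalfa. Scheduling flows on a switch to optimize response times. In \emph{SPAA}, 2020. arXiv:2005.09724.

\bibitem{KLS} T.~Kir\'aly, L.~C. Lau, and M.~Singh. Degree bounded matroids and submodular flows. \emph{Combinatorica}, 32(6):703--720, 2012.

\bibitem{Lov} L.~Lov\'asz. Coverings and colorings of hypergraphs. In \emph{Proceedings of the 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing}, pages 3--12, 1973.

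\bibitem{PRS} S.~Pa, R.~Rajaraman, and D.~Stalfa. Improved bounds for scheduling flows under endpoint capacity constraints. arXiv:2111.08148, 2021.

\bibitem{RS} L.~Rohwedder and L.~Schnaars. 3.415-approximation for coflow scheduling via iterated rounding. arXiv:2502.21197, 2025.

\bibitem{RCGT} M.~Rosenblum, C.~Caramanis, M.~X. Goemans, and V.~Tarokh. Approximating fluid schedules in crossbar packet-switches and Banyan networks. \emph{IEEE/ACM Transactions on Networking}, 14(6), 2006.

\bibitem{RSz} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, pages 939--945, 1978.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}

\end{document}
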